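\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\iso}{ISO}
\DeclareMathOperator{\Psl}{PSL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Quasi-conformal Rigidity of Recurrent Groups\\ in $\CAT(-1)$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
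\maketitle

\begin{abstract}
Let $\G'$ be a discrete group of isometries of a rank one symmetric space $S$ with recurrent quotient. We prove that a quasi-conformal deformation of $\G'$ into a proper $\CAT(-1)$ space strictly increases the critical exponent, unless the new limit set bounds an isometric copy of $S$. This removes the hausdorff-conservative hypothesis from Hou's rigidity theorem for $3$-manifolds, together with the restrictions on dimension, pinching and parabolic elements. It also extends the theorems of Hamenst\"adt and Bourdon to infinite covolume, and Bishop's theorem on divergence type Fuchsian groups to all dimensions. The main step shows that, for a group with recurrent core, the non-conical limit set is null for the Hausdorff measure at the critical exponent. As a second application we extend the rigidity theorem of Bonk and Kleiner to such groups.
\end{abstract}

\section{Introduction}
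Let $(X,d)$ be a proper $\CAT(-1)$ space, for instance a Hadamard manifold with sectional curvature $K\le-1$. Let $\G$ be a non-elementary discrete subgroup of its isometry group $\iso(X)$. We allow torsion and parabolic elements, and $\G$ need not be finitely generated.

We begin with the terms used in the statements. Fix $o\in X$, and write $|x|=d(o,x)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. This product extends continuously to the boundary $\p X$, where $\rho(\xi,\eta)=e^{-(\xi|\eta)}$ is a metric \cite{Bo1}. Hausdorff measures $\cH^s$ and Hausdorff dimension $\dim_H$ refer to $\rho$. The point at distance $t$ from $o$ on the ray $[o,\xi)$ is denoted by $\xi_t$. A point $\xi$ of the limit set $\Lambda_\G$ is \emph{conical} if $d(\xi_t,\G o)$ does not tend to infinity, and $\Lambda^c_\G$ is the set of conical points. The \emph{critical exponent} $D_\G$ is the abscissa of convergence of the Poincar\'e series $\sum_{\g\in\G}e^{-s|\g o|}$.

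Throughout, $S$ is a rank one symmetric space of noncompact type, scaled to have maximal sectional curvature $-1$, and $Q=\dim_H\p S$. Thus $Q=n-1$ for the real hyperbolic space $\Hh^n$. A complete manifold or orbifold is \emph{recurrent} if all its positive superharmonic functions are constant. The Green function of $S$ decays like $e^{-Qd}$. So for a discrete group $\G'\subset\iso(S)$, the quotient $S/\G'$ is recurrent exactly when the Poincar\'e series of $\G'$ diverges at $Q$, and then $D_{\G'}=Q$.

We use quasi-conformality in its global form. An embedding $f:\p S\to\p X$ is \emph{quasi-symmetric} if, for some homeomorphism $\vartheta$ of $[0,\infty)$,
\[\rho(\xi,\eta)\le t\rho(\xi,\zeta)\quad\Longrightarrow\quad\rho(f\xi,f\eta)\le\vartheta(t)\rho(f\xi,f\zeta).\]
When $X$ is a pinched Hadamard manifold, this is equivalent to the quasi-conformality used in \cite{Hou}, because the boundaries are connected and doubling \cite[Theorem 10.19]{He}. We say that $f$ \emph{conjugates} $\G'$ to $\G$ if $f\circ\g=\chi(\g)\circ f$ for an isomorphism $\chi:\G'\to\G$.

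\begin{thm}[Main]\label{main}
Let $\G'\subset\iso(S)$ be a discrete group with $S/\G'$ recurrent. Suppose that a quasi-symmetric embedding $f:\p S\to\p X$ conjugates $\G'$ to $\G$. Then
\[D_\G=\dim_H\Lambda_\G\ge D_{\G'}.\]
Equality holds if and only if $\Lambda_\G$ is the boundary of an isometric copy of $S$ in $X$. If $S\neq\Hh^2$, equality holds if and only if $f$ itself extends to an equivariant isometric embedding $S\to X$.
\end{thm}

\begin{cor}\label{kleinian}
Let $\G'\subset\Psl(2,\mathbb C)$ be a finitely generated discrete group with $\Lambda_{\G'}=\p\Hh^3$, and let $f:\p\Hh^3\to\p X$ be a quasi-symmetric embedding conjugating $\G'$ to $\G$. Then $D_\G\ge2$, with equality if and only if $f$ extends to an equivariant isometric embedding $\Hh^3\to X$.
\end{cor}

Our second theorem involves no model group and no conjugacy. It needs an intrinsic form of recurrence. Let $H_\G$ be the closed $1$-neighborhood of the union of all geodesic lines with both ends in $\Lambda_\G$, and take $o$ on one of these lines. A \emph{test function} is a continuous $\G$-invariant function $\psi:X\to[0,1]$ with $\psi(o)=1$ whose support lies within bounded distance of $\G o$. We say that $\G$ has \emph{recurrent core} if there are $R>0$ and a $\G$-invariant Radon measure $m$ on $X$ such that:
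\begin{itemize}
\item[(R1)] $m(B(x,R))$ lies between two positive constants for $x\in H_\G$;
\item[(R2)] there are test functions with arbitrarily small energy
\[\cE(\psi)=\int_{X/\G}\Big(\max_{B(z,R+1)}\psi-\min_{B(z,R+1)}\psi\Big)^2\dif m(z).\]
\end{itemize}
Convex-cocompact groups have recurrent core, and so do the groups $\G$ of Theorem \ref{main}. In a pinched Hadamard manifold it suffices that the unit neighborhood of the convex core has at most quadratic volume growth; see \S2.

\begin{thm}\label{top}
Suppose that $\G$ has recurrent core and that $\Lambda_\G$ has finite topological dimension $k\ge1$. Then $D_\G\ge k$. Equality holds if and only if $\Lambda_\G$ is the boundary of a $\G$-invariant isometric copy of $\Hh^{k+1}$ in $X$.
\end{thm}

\begin{cor}\label{three}
Let $M=\widetilde M/\G$ be a complete topologically tame $3$-manifold with $-b^2\le K\le-1$. Assume that $\G$ is purely loxodromic and $\Lambda_\G=\p\widetilde M$. Then $D_\G=2$ if and only if $M$ has constant curvature $-1$.
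\end{cor}

These results extend earlier rigidity theorems in three directions.

First, the main theorem of Hou \cite[Theorem 1.2]{Hou} treats Corollary \ref{kleinian} when $X$ is a pinched Hadamard $3$-manifold, $\G$ is topologically tame and purely loxodromic, and $f$ is onto. To obtain rigidity he assumes in addition that $\G$ is \emph{hausdorff-conservative}, which means that the Hausdorff measure of dimension $D_\G$ is Ahlfors regular on the limit set. None of these assumptions is needed in Corollary \ref{kleinian}, which also contains \cite[Theorem 1.1]{Hou}. Corollary \ref{three} shows that in his setting constant curvature follows even without a conjugacy. That special case can also be reached by examining equality in the Laplacian comparison of \cite[\S3]{Hou}, but this route requires $X$ to be a manifold of dimension $D_\G+1$.

Second, for cocompact $\G'$, Theorem \ref{main} is due to Hamenst\"adt \cite{Ha} and Bourdon \cite{Bo2}, and to Bonk and Kleiner \cite{BK2} when $S=\Hh^2$; see also \cite{BCG}. Results in finite covolume were obtained by Xie \cite{Xie} and by Peign\'e and Sambusetti \cite{PS}. For infinitely generated groups the closest result is Bishop's theorem \cite{Bi1}: the limit set of a deformation of a divergence type Fuchsian group is a circle or has dimension greater than $1$. For quasi-conformal deformations this is contained in the case $S=\Hh^2$, $X=\Hh^3$ of Theorem \ref{main}. The identity $D_\G=\dim_H\Lambda_\G$ shows further that every divergence type Fuchsian group is $\delta$-stable in the sense of \cite{Bi2}.

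Third, for convex-cocompact groups, Theorem \ref{top} is the theorem of Bonk and Kleiner \cite{BK1,BK2}. In real hyperbolic space, Kapovich \cite{Ka} proved it for geometrically finite groups. In the same spaces Das, Simmons and Urba\'nski \cite{DSU1} proved it under the hypothesis $\cH^{D_\G}(\Lambda_\G\setminus\Lambda^c_\G)=0$.

The heart of this paper is that the last hypothesis is a consequence of recurrence.

\begin{thm}\label{measure}
Suppose that $\G$ has recurrent core and $D=D_\G<\infty$. Then
\[\cH^D(\Lambda_\G\setminus\Lambda^c_\G)=0,\qquad\cH^D(\Lambda_\G)<\infty,\qquad\dim_H\Lambda_\G=D.\]
If $\cH^D(\Lambda_\G)>0$, then the Poincar\'e series diverges at $D$, and $\G$ acts ergodically on $\Lambda_\G$ and on $\Lambda_\G\times\Lambda_\G$ with respect to $\cH^D$ and $\cH^D\times\cH^D$.
\end{thm}

For general groups $\dim_H\Lambda_\G$ can exceed $D_\G$; see \cite{FM} for a study of this gap. Liu and Wang \cite{LW} recently excluded it, by a different method, for finitely generated groups with $D_\G<1$.

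Recurrence cannot be weakened to $D_{\G'}=Q$ in Theorem \ref{main}. For Fuchsian groups, the failure of rigidity in convergence type goes back to Astala and Zinsmeister \cite{AZ}. A $\Zz^l$-cover of a closed manifold is recurrent exactly when $l\le2$ \cite{LS}, and for these covers our hypothesis is necessary as well as sufficient.

\begin{prop}\label{sharp}
Let $N=S/\G'$ be a $\Zz^l$-cover of a closed manifold, with $l\ge3$. Then $N$ has a smooth metric, bi-Lipschitz to the locally symmetric one, whose curvature satisfies $-b^2\le K<-1$ for some $b$ and whose critical exponent equals $D_{\G'}=Q$.
\end{prop}

When $S=\Hh^3$ these groups act ergodically on the sphere \cite{LS}, so by Sullivan's theorem \cite{Su1} they are quasi-conformally rigid inside $\Psl(2,\mathbb C)$. We do not decide whether rigidity fails for every non-recurrent quotient.

Section 2 gives the examples of recurrent cores. In Section 3 we bound the Poincar\'e series from below in terms of the energy, and deduce Theorem \ref{measure}. Section 4 proves the inequalities in Theorems \ref{main} and \ref{top}, and Section 5 treats the cases of equality. Proposition \ref{sharp} is proved in Section 6.

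\section{Recurrent Cores}
All balls are closed. The letters $c,C$ denote positive constants which may change from line to line. For an invariant function $u\ge0$, the integral $\int_{X/\G}u\dif m$ means $\int_Xu\,u_0\dif m$, where $u_0\ge0$ satisfies $\sum_\g u_0\circ\g=1$. Thus
\[\int_{X/\G}\sum_{\g\in\G}v\circ\g\dif m=\int_Xv\dif m\qquad\text{for Borel }v\ge0.\]

We use the following standard properties of $\CAT(-1)$ spaces; see \cite{Bo1,BS}. Geodesic triangles, including those with ideal vertices, are $1$-slim. In particular $[o,\xi)\subset H_\G$ for $\xi\in\Lambda_\G$. There is a universal constant $\delta$ with
\begin{equation}\label{four}
d(x,x')+d(y,y')\le\max\{d(x,y)+d(x',y'),\ d(x,y')+d(x',y)\}+\delta.
\end{equation}
For $\xi,\eta,\zeta\in\p X$ and $\g\in\G$ we have
\begin{gather}
(\xi_i|\eta_j)\le\min\{i,j,(\xi|\eta)\},\qquad(\xi|\eta)\ge\min\{(\xi|\zeta),(\zeta|\eta)\}-1,\label{prod}\\
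(\xi|\eta)\ge p\quad\Longrightarrow\quad d(\xi_p,\eta_p)\le1,\label{fellow}\\
\rho(\g\xi,\g\eta)=e^{(\xi|\g^{-1}o)+(\eta|\g^{-1}o)-|\g o|}\rho(\xi,\eta).\label{conf}
\end{gather}
Here \eqref{fellow} follows from the comparison $\sinh\frac12d(\xi_p,\eta_p)\le\rho(\xi,\eta)\sinh p$.

\begin{prop}\label{examples}
The group $\G$ has recurrent core in each of these cases:
\begin{itemize}
\item[(a)] $\G$ is convex-cocompact;
\item[(b)] $X$ is a Hadamard manifold with $-b^2\le K\le-1$, and the unit neighborhood of the convex core of $X/\G$ meets the ball of radius $r$ about a fixed point in volume $O(r^2)$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a), let $m$ be the counting measure on $\G o$, and choose $R$ so that $H_\G$ lies within distance $R$ of $\G o$. A test function equal to $1$ on $B(o,R+1)$ has zero energy.

In case (b), let $m$ be the volume on the unit neighborhood of the convex hull of $\Lambda_\G$, and let $R=2$. Volume comparison gives (R1). Put $r(z)=d(z,\G o)$ and $\psi_n=\max\{0,1-\log(1+r)/\log n\}$. Summation over dyadic ranges of $r$ gives
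\[\cE(\psi_n)\le\frac{C}{(\log n)^2}\int_{\{r\le n+3\}/\G}\frac{\dif m}{(1+r)^2}\le\frac C{\log n}.\qedhere\]
\end{proof}

Case (b) includes the geometrically finite groups, for which the volume in question is finite \cite{Bow}.

\begin{prop}\label{transfer}
Let $Y$ be a Hadamard manifold with $-b^2\le K\le-1$, and let $\G'\subset\iso(Y)$ be discrete, with $\Lambda_{\G'}=\p Y$ and $Y/\G'$ recurrent. If a quasi-symmetric embedding $f:\p Y\to\p X$ conjugates $\G'$ to $\G$, then $\Lambda_\G=f(\p Y)$, $D_\G<\infty$, and $\G$ has recurrent core.
\end{prop}

\begin{proof}
The set $f(\p Y)$ is closed, invariant and minimal, so it equals $\Lambda_\G$. The map $f$ is the boundary map of a quasi-isometric embedding $F_0:Y\to X$ \cite[Chapter 7]{BS}. By stability of quasi-geodesics, $H_\G$ lies within bounded distance of $F_0(Y)$.

We first replace $F_0$ by an equivariant map. Let $\pi:\cF\to Y$ be the bundle of orthonormal pairs $v=(v_1,v_2)$, and let $\mathrm dv$ be its natural invariant measure, which projects to the volume of $Y$. Let $F(v)$ be the projection of $f(v_2(\infty))$ to the line joining $f(v_1(-\infty))$ and $f(v_1(\infty))$. Then $F:\cF\to X$ is continuous and equivariant. The point $\pi v$ is uniformly close to all sides of the ideal triangle with vertices $v_1(\pm\infty),v_2(\infty)$. Hence $F_0(\pi v)$, like $F(v)$, is uniformly close to all sides of the image triangle, and $d(F(v),F_0(\pi v))\le C$. Therefore
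\[C^{-1}d(\pi v,\pi v')-C\le d(F(v),F(v'))\le Cd(\pi v,\pi v')+C.\]
In particular $D_\G\le CD_{\G'}<\infty$.

Set $m=F_*(\mathrm dv)$. Choose $R$ so large that, for $x\in H_\G\cup F(\cF)$, the set $F^{-1}B(x,R)$ contains the full preimage of a unit ball of $Y$. For any $x$ and $r$, the set $F^{-1}B(x,r)$ lies over a ball whose radius depends only on $r$. This proves (R1).

Put $\kappa(x,v)=\max\{0,2R+2-d(x,F(v))\}$ and $n(x)=\int\kappa(x,v)\dif v$. On the $(R+1)$-neighborhood of $F(\cF)$, which contains $o$, we have $n\ge c_1>0$.

Recurrence means that compact sets have zero capacity \cite[Theorem 5.1]{Gr}. So there are $\G'$-invariant Lipschitz functions $\psi_0:Y\to[0,1]$, compactly supported modulo $\G'$ and equal to $1$ on $\pi F^{-1}B(o,2R+2)$, for which $\int_{Y/\G'}|\nabla\psi_0|^2$ is arbitrarily small. The formula
\[\psi(x)=\frac1{\max\{c_1,n(x)\}}\int_\cF\kappa(x,v)\psi_0(\pi v)\dif v\]
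defines a test function. For $x\in B(F(v),R+1)$, the value $\psi(x)$ is the average of $\psi_0$ against a uniformly bounded probability density supported in $B(\pi v,L)$, with $L$ fixed. Balls of radius $L$ in $Y$ are uniformly bi-Lipschitz to a Euclidean ball. By the Poincar\'e inequality, the squared oscillation of $\psi$ on $B(F(v),R+1)$ is at most $C\int_{B(\pi v,L)}|\nabla\psi_0|^2$. Integrating over $\cF/\G'$ gives $\cE(\psi)\le C\int_{Y/\G'}|\nabla\psi_0|^2$, and (R2) follows.
\end{proof}

\section{$\G$-action on the Limit Set}
In this section $m$ and $R$ satisfy (R1). Let $s>0$, and let $\nu$ be a probability measure on a compact set $E\subset\Lambda_\G$ such that
\begin{equation}\label{frost}
\nu(B(\xi,r))\le C_0r^s\qquad(\xi\in\p X,\ r>0).
\end{equation}
Through Proposition \ref{capacity}, constants depend only on $s$, $C_0$, $R$ and the bounds in (R1).

Our aim is to produce many elements of $\G$ from rays that escape in $X/\G$. Two rays whose projections come close to each other determine a loop. Recurrence forces many such encounters, but a single loop may account for arbitrarily many of them. We therefore weight the encounters. The weights will be large enough to detect every crossing of a level set (Lemma \ref{cross}), and small enough that each loop is counted a bounded number of times (Lemma \ref{split} and Proposition \ref{capacity}).

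Define a measure $\lambda$ on $H_\G$ by
\[\int u\dif\lambda=\sum_{i=0}^\infty\int u(\xi_i)\dif\nu(\xi).\]
If $\xi_i,\eta_i\in B(y,2R)$, then $|i-|y||\le2R$ and $(\xi|\eta)\ge i-2R$. So \eqref{frost} gives
\begin{equation}\label{ball}
\lambda(B(y,2R))\le Ce^{-s|y|}\qquad(y\in X).
\end{equation}
For an open set $U\subset X$, let $\lambda_U$ be the restriction of $\lambda$ to $U$, and let
\[\p_1U=\{x\in U:d(x,X\setminus U)\le1\}.\]
Define a potential and a weight by
\[P_U(x)=e^{s|x|}\int e^{-sd(x,y)}\dif\lambda_U(y),\qquad q_U=\frac{\mathbf 1_{\p_1U}}{(1+P_U)^2}.\]
The triangle inequality gives
\begin{equation}\label{harnack}
P_U(x)\le e^{2sd(x,x')}P_U(x').
\end{equation}
Since $P_U(o)\le\sum_ie^{-si}$, the potential is finite everywhere.

\begin{lem}\label{cross}
Suppose that $o\notin U$ and that for every $\xi\in E$ there is an integer $i$ with $\xi_i\in U$. Then $\int q_U\dif\lambda\ge c$, where $c$ does not depend on $U$.
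\end{lem}

\begin{proof}
For integers $p,j\ge0$ set
\[h_p(\xi)=\sum_{i\ge p}e^{s(2p-i)}\,\nu\{\zeta:(\xi|\zeta)\ge p,\ \zeta_i\in U\},\qquad W_j=\sum_{p=0}^jh_p.\]
By \eqref{frost}, $h_p\le C$. We have $|\xi_j|-d(\xi_j,\zeta_i)=2(\xi_j|\zeta_i)-i$, and the integer part $p$ of $(\xi_j|\zeta_i)$ is at most $\min\{i,j,(\xi|\zeta)\}$. Hence
\[P_U(\xi_j)\le e^{2s}W_j(\xi).\]
If $(\xi|\zeta)\ge p$ and $1\le l\le p$, the second inequality of \eqref{prod} gives $h_l(\zeta)\le e^{2s}h_{l-1}(\xi)$. Together these estimates yield
\begin{equation}\label{potential}
1+P_U(\zeta_i)\le C\big(1+W_p(\xi)+i-p\big)\qquad\text{if }(\xi|\zeta)\ge p\text{ and }i\ge p.
\end{equation}

Let $T=T(\xi)\ge1$ be the first integer with $\xi_T\in U$. Let $E_1$ be the set of $\xi\in E$ with $W_{T-1}(\xi)<1$, and let $E_2=E\setminus E_1$.

For $\xi\in E_1$ we have $\xi_T\in\p_1U$ and $P_U(\xi_T)\le C$. Thus $\nu(E_1)\le C\int q_U\dif\lambda$.

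For $\xi\in E_2$, let $J<T$ be the first index with $W_J(\xi)\ge1$. Fix $p\le J$, so that $W_p(\xi)\le C$ and $\xi_p\notin U$. Take $\zeta$ with $(\xi|\zeta)\ge p$, and let $i$ be the least index $\ge p$ with $\zeta_i\in U$, if there is one. Then $\zeta_i\in\p_1U$. Indeed, if $i>p$ then $\zeta_{i-1}\notin U$, and if $i=p$ we use \eqref{fellow}. By \eqref{potential}, $q_U(\zeta_i)\ge c(1+i-p)^{-2}$. The contribution of $\zeta$ to $h_p(\xi)$ is part of a geometric series, so it is at most a constant times its first term. Consequently
\[h_p(\xi)\le Ce^{sp}\int_{(\xi|\zeta)\ge p}\ \sum_{i\ge p}(1+i-p)^2e^{-s(i-p)}q_U(\zeta_i)\dif\nu(\zeta).\]
Sum over $p\le J$. The left side becomes at least $1$, and on the right we extend the sum to all $p\ge0$. Now integrate over $\xi\in E_2$. Since $\nu\{\xi:(\xi|\zeta)\ge p\}\le C_0e^{-sp}$, we obtain
\[\nu(E_2)\le C\sum_{i\ge0}\sum_{p=0}^i(1+i-p)^2e^{-s(i-p)}\int q_U(\zeta_i)\dif\nu(\zeta)\le C\int q_U\dif\lambda.\]
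As $\nu(E_1)+\nu(E_2)=1$, the lemma follows.
\end{proof}

\begin{lem}\label{split}
For every open $U$, every $\g\in\G$ and every $w\in X$,
\[\int_X\lambda_U(B(z,R))\,\lambda_U(B(\g^{-1}z,R))\dif m(z)\le Ce^{-s|\g o|}\big(P_U(w)+P_U(\g^{-1}w)\big).\]
\end{lem}

\begin{proof}
By (R1) and Fubini's theorem, the left side is at most $C$ times the $\lambda_U\times\lambda_U$ measure of the set of pairs $(y,y')$ with $d(y,\g y')\le2R$. Apply \eqref{four} to $d(o,\g o)+d(y,w)$. It shows that each such pair satisfies one of the inequalities
\begin{align*}
|\g^{-1}y|&\ge|\g o|+d(y,w)-|w|-\delta,\\
|\g y'|&\ge|\g o|+d(y',\g^{-1}w)-|\g^{-1}w|-\delta-4R.
\end{align*}
In the second we have replaced $y$ by $\g y'$, at a cost of $4R$.

For pairs of the first kind, integrate first in $y'\in B(\g^{-1}y,2R)$. By \eqref{ball}, the result is at most $Ce^{-s|\g o|}e^{s|w|-sd(y,w)}$. Integration in $y$ then gives $Ce^{-s|\g o|}P_U(w)$. For pairs of the second kind, integrate first in $y\in B(\g y',2R)$ and then in $y'$. This gives $Ce^{-s|\g o|}P_U(\g^{-1}w)$.
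\end{proof}

Let $\G_E$ be the set of $\g\in\G$ such that $d(\xi_i,\g\eta_j)\le2R$ for some $\xi,\eta\in E$ and some $i,j\ge0$. The next proof uses level sets and the Cauchy--Schwarz inequality as in the classical recurrence criteria of Nash-Williams \cite{NW} and Lyons--Sullivan \cite{LS}. The two lemmas allow the Poincar\'e series to take the place of the energy of a flow.

\begin{prop}\label{capacity}
Suppose that $E\cap\Lambda^c_\G=\emptyset$ and that $\Sigma=\sum_{\g\in\G_E}e^{-s|\g o|}$ is finite. Then every test function satisfies $\cE(\psi)\ge c/\Sigma$.
\end{prop}

\begin{proof}
For $0<t<1$ let $U_t=\{\psi<t\}$, and write $\lambda_t,P_t,q_t$ for the objects attached to $U_t$. Every ray to $E$ eventually leaves the support of $\psi$, so Lemma \ref{cross} applies to $U_t$. Put
\[u_t(z)=\int_{B(z,R)}q_t\dif\lambda,\qquad\bar u_t(z)=\sum_{\g\in\G}u_t(\g^{-1}z).\]
By (R1) and Lemma \ref{cross},
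\begin{equation}\label{first}
\int_{X/\G}\bar u_t\dif m=\int q_t(x)\,m(B(x,R))\dif\lambda(x)\ge c.
\end{equation}

Let $I(z)$ be the interval $(\min\psi,\max\psi]$, the extrema being taken over $B(z,R+1)$. It depends only on the orbit of $z$. If $u_t(z)>0$, then $B(z,R+1)$ meets both $U_t$ and its complement. Hence $\bar u_t(z)=0$ unless $t\in I(z)$. Put $\theta(z,t)=1/|I(z)|$ for $t\in I(z)$, and $\theta(z,t)=0$ otherwise. Then $\int_0^1\theta(z,t)\dif t\le1$.

Integrate \eqref{first} in $t$ and apply the Cauchy--Schwarz inequality. Since $\cE(\psi)=\int_{X/\G}|I(z)|^2\dif m(z)$, we get
\[c\le\cE(\psi)^{1/2}\Big(\int_0^1\!\!\int_{X/\G}\theta\,\bar u_t^{\,2}\dif m\dif t\Big)^{1/2}=\cE(\psi)^{1/2}\Big(\sum_{\g\in\G}J_\g\Big)^{1/2},\]
where
\[J_\g=\int_0^1\!\!\int_X\theta(z,t)\,u_t(z)\,u_t(\g^{-1}z)\dif m(z)\dif t.\]
We have $J_\g=0$ for $\g\notin\G_E$. It remains to prove that $J_\g\le Ce^{-s|\g o|}$.

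Fix $\g$ and define
\[a(t)=e^{s|\g o|}\int_X\theta(z,t)\,\lambda_t(B(z,R))\,\lambda_t(B(\g^{-1}z,R))\dif m(z),\quad A(t)=\int_0^ta(\tau)\dif\tau.\]
For $\tau\le t$ we have $\lambda_\tau\le\lambda_t$. Using $\int_0^1\theta\dif\tau\le1$ and then Lemma \ref{split}, we find
\begin{equation}\label{tail}
A(t)\le C\big(P_t(w)+P_t(\g^{-1}w)\big)\qquad\text{for every }w\in X.
\end{equation}
In particular $A$ is bounded. By \eqref{harnack},
\[u_t(z)\le C(1+P_t(z))^{-2}\lambda_t(B(z,R)).\]
Multiply this estimate by the same estimate at $\g^{-1}z$, and use \eqref{tail} with $w=z$:
\[u_t(z)\,u_t(\g^{-1}z)\le\frac{C}{(1+A(t))^2}\,\lambda_t(B(z,R))\,\lambda_t(B(\g^{-1}z,R)).\]
Therefore
\[J_\g\le Ce^{-s|\g o|}\int_0^1\frac{A'(t)}{(1+A(t))^2}\dif t\le Ce^{-s|\g o|}.\qedhere\]
\end{proof}

We now recall what we need from Patterson--Sullivan theory. A finite nonzero measure $\mu$ on $\p X$ is \emph{$s$-conformal} if
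\begin{equation}\label{density}
\mu(\g Z)=\int_Ze^{s(2(\xi|\g^{-1}o)-|\g o|)}\dif\mu(\xi)
\end{equation}
for all $\g\in\G$ and all Borel sets $Z$. By \eqref{conf}, the measure $\cH^s$ obeys the same rule. The \emph{shadow} $O_r(\g)$ is the set of $\xi$ for which $[o,\xi)$ meets $B(\g o,r)$. Its diameter is at most $C_re^{-|\g o|}$.

\begin{prop}[{see \cite[Chapter 1]{Ro1}; for (c), \cite{BJ} and \cite[Theorem 1.2.1]{DSU2}}]\label{known}
Let $D=D_\G<\infty$.
\begin{itemize}
\item[(a)] There are a $D$-conformal measure $\mu$ on $\Lambda_\G$ and $r_0,c>0$ such that $\mu(O_{r_0}(\g))\ge ce^{-D|\g o|}$ for all $\g\in\G$.
\item[(b)] An $s$-conformal measure $\mu$ gives positive mass to $\Lambda^c_\G$ if and only if the Poincar\'e series diverges at $s$. In that case $\Lambda^c_\G$ has full measure, and $\G$ is ergodic for $\mu$ and for $\mu\times\mu$.
\item[(c)] $\dim_H\Lambda^c_\G=D>0$.
\end{itemize}
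\end{prop}

\begin{proof}[Proof of Theorem \ref{measure}]
Take $\mu$ and $r_0$ from Proposition \ref{known}(a). Suppose that $\cH^D(\Lambda_\G\setminus\Lambda^c_\G)>0$. Then for some $T$ the Borel set
\[\{\xi\in\Lambda_\G\setminus\Lambda^c_\G:\ d(\xi_t,\G o)\ge4r_0+2R+3\text{ for all }t\ge T\}\]
has positive $\cH^D$-measure. By Frostman's lemma for metric spaces (\cite{How}, \cite[Theorem 8.17]{Ma}), it contains a compact set $E$ carrying a probability measure which satisfies \eqref{frost} with $s=D$.

We claim that the shadows $O_{r_0}(\g)$, $\g\in\G_E$, have bounded overlap. Put $T'=T+2R+2$. Let $\g\in\G_E$, with $d(\xi_i,\g\eta_j)\le2R$. Quadrilaterals are $2$-slim, so $[o,\g o]$ lies within distance $2R+2$ of $[o,\xi_i]\cup\g[o,\eta_j]$. Hence a point of $[o,\g o]$ at distance at least $T'$ from both ends has distance greater than $4r_0$ from $\G o$.

Now let $\zeta\in O_{r_0}(\g)\cap O_{r_0}(\beta)$, where $\beta\in\G$ and $|\beta o|\le|\g o|$. Then $d(\beta o,\zeta_{|\beta o|})\le2r_0$ and $d(\g o,\zeta_{|\g o|})\le2r_0$. By convexity of the distance, $\beta o$ lies within $4r_0$ of $[o,\g o]$. It therefore lies within $T'+4r_0$ of $o$ or of $\g o$. The number of such $\beta$ is bounded independently of $\g$. Applying this to an element with largest $|\g o|$ in any finite family of shadows containing $\zeta$ proves the claim.

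It follows that
\[\sum_{\g\in\G_E}e^{-D|\g o|}\le C\sum_{\g\in\G_E}\mu(O_{r_0}(\g))<\infty.\]
By Proposition \ref{capacity} this contradicts (R2). Thus $\cH^D(\Lambda_\G\setminus\Lambda^c_\G)=0$.

For an integer $r\ge r_0$, let $\Lambda_r$ be the set of points lying in infinitely many shadows $O_r(\g)$. These sets exhaust $\Lambda^c_\G$. Each $\xi\in\Lambda_r$ is the center of arbitrarily small balls with $\mu(B(\xi,\e))\ge c_r\e^D$. The $5r$-covering lemma and outer regularity give $\cH^D\le C_r\mu$ on Borel subsets of $\Lambda_r$. So the restriction of $\cH^D$ to $\Lambda_\G$ is $\sigma$-finite and absolutely continuous with respect to $\mu$.

If this restriction is nonzero, then $\mu(\Lambda^c_\G)>0$, and Proposition \ref{known}(b) gives divergence and ergodicity. Both measures obey \eqref{density}. The density of $\cH^D$ with respect to $\mu$ is thus invariant and finite almost everywhere, so it is a finite constant. In either case $\cH^D(\Lambda_\G)<\infty$. Together with Proposition \ref{known}(c), this gives $\dim_H\Lambda_\G=D$.
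\end{proof}

\section{Part I of Theorems \ref{main} and \ref{top}}
Let $\sigma$ be the visual probability measure on $\p S$. It is $Q$-conformal for every discrete subgroup of $\iso(S)$, and $\sigma(B(\xi,r))$ is comparable to $r^Q$ for $r\le1$.

The following lemma is a form of the length-area argument of Gehring, Mostow and Pansu \cite{Pa}. Stronger statements are in \cite{HKST}. We include a proof to show that finiteness of the Hausdorff measure is enough, with no regularity assumption.

\begin{lem}\label{length}
Let $Q>1$, and let $f$ be a quasi-symmetric homeomorphism of $\p S$ onto a metric space of finite $\cH^Q$-measure. Then the measure $\fh(Z)=\cH^Q(fZ)$ is not singular to $\sigma$. In particular it is nonzero.
\end{lem}

\begin{proof}
The complement of a point in $\p S$ is a Carnot group. On compact sets, $\rho$ is comparable to its Carnot metric and $\sigma$ to its Haar measure \cite{Pa}. Fix a horizontal unit vector $V$. For $g$ in the unit ball of the group, consider the curve $\ell_g(t)=g\exp(tV)$, $0\le t\le1$. If $\ell_g$ meets $B(\xi,r)$ with $r\le1$, it spends time at least $cr$ in $B(\xi,2r)$. By right invariance of Haar measure, the set of such $g$ has measure at most $Cr^{Q-1}$.

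The curves $f(\ell_g)$ have diameter at least $c$. Suppose that the interiors of countably many balls $B_j$, of radii $r_j\le1$, cover $\p S$. By connectedness, $\diam f(\ell_g)$ is at most the sum of $\diam f(B_j)$ over those balls which meet $\ell_g$. Integration in $g$ gives
\begin{equation}\label{curves}
\sum_jr_j^{Q-1}\diam f(B_j)\ge c.
\end{equation}

Let $Z\subset\p S$ be Borel, and let $\e,\tau>0$ be small. Cover $Z$ by sets $Z_j$ which meet $Z$, have diameters $t_j\in(0,\tau)$, and satisfy
\[\sum_j(\diam fZ_j)^Q\le C(\fh(Z)+\e).\]
Choose $z_j\in Z_j\cap Z$ and put $B_j=B(z_j,6t_j)$. Some point of $Z_j$ has distance at least $t_j/3$ from $z_j$. Hence $\diam f(B_j)\le2\vartheta(18)\diam f(Z_j)$.

By the $5r$-covering lemma, we may pass to a subfamily for which the balls $B(z_j,t_j)$ are disjoint and the interiors of the $B_j$ still cover $Z$. Then $\sum t_j^Q\le C\sigma(Z^\tau)$, where $Z^\tau$ is the $\tau$-neighborhood of $Z$. H\"older's inequality gives
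\begin{equation}\label{holder}
\sum_jt_j^{Q-1}\diam f(B_j)\le C\,\sigma(Z^\tau)^{1-1/Q}\,(\fh(Z)+\e)^{1/Q}.
\end{equation}

Suppose that $\fh$ is singular to $\sigma$. Since $\fh$ is finite, there is a compact set $Z$ with $\sigma(Z)=0$ and $\fh(\p S\setminus Z)<\e$. Choose $\tau$ with $\sigma(Z^\tau)<\e$, and apply \eqref{holder} to $Z$ and to its complement. For the resulting cover of $\p S$, the sum in \eqref{curves} is at most $C(\e^{1-1/Q}+\e^{1/Q})$. This is impossible for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}, part I]
We may assume that $D_\G<\infty$. Szpilrajn's theorem \cite[Theorem VII 2]{HW} gives $\cH^k(\Lambda_\G)>0$. By Theorem \ref{measure}, $D_\G=\dim_H\Lambda_\G\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part I]
Proposition \ref{known}(b), applied to $\sigma$, shows that $\Lambda_{\G'}=\p S$. By Proposition \ref{transfer}, $\Lambda_\G=f(\p S)$ and Theorem \ref{measure} applies to $\G$. So $D_\G=\dim_H\Lambda_\G$. If $S=\Hh^2$, then $\Lambda_\G$ is a topological circle and $D_\G\ge1=Q$. Otherwise $Q>1$. In that case $D_\G<Q$ would give $\cH^Q(\Lambda_\G)=0$, contrary to Lemma \ref{length}.
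\end{proof}

\section{Part II of Theorems \ref{main} and \ref{top}}
The \emph{cross-ratio} of four distinct boundary points is
\[\frac{\rho(\xi_1,\xi_2)\,\rho(\xi_3,\xi_4)}{\rho(\xi_1,\xi_3)\,\rho(\xi_2,\xi_4)}.\]
We shall use two known theorems.

\begin{thm}[{Bourdon \cite[Th\'eor\`eme 0.1]{Bo2}}]\label{bourdon}
Every embedding $\p S\to\p X$ which preserves cross-ratios extends to an isometric embedding $S\to X$.
\end{thm}

The extension is unique, because each point of $S$ is the intersection of two lines. Its image is the union of the lines with ends in the image of $\p S$.

\begin{thm}[{David--Le Donne \cite[Theorem 1.1]{DL}, based on Bate \cite{Bate}}]\label{rect}
Let $Z$ be a compact metric space of topological dimension $k$ with $\cH^k(Z)<\infty$. Suppose that the lower density $\liminf_{r\to0}r^{-k}\cH^k(B(z,r))$ is positive for $\cH^k$-almost every $z$. Then $Z$ contains a $k$-rectifiable set of positive $\cH^k$-measure.
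\end{thm}

By \cite[Lemma 4]{Ki}, such a space contains a bi-Lipschitz image of a compact subset of $\Rr^k$ of positive measure. As noted in \cite{DL}, results announced by Cs\"ornyei and Jones would make the density hypothesis unnecessary. We verify it instead, by ergodicity and the following isoperimetric replacement argument.

\begin{lem}\label{lower}
Let $Z$ be a compact metric space of topological dimension $k\ge1$ with $\cH^k(Z)<\infty$. Then the lower density is positive on a set of positive $\cH^k$-measure.
\end{lem}

\begin{proof}
If $k=1$, then $Z$ contains a nondegenerate continuum, and this is such a set. Let $k\ge2$, and suppose that the lower density vanishes almost everywhere.

There are a closed set $Z_0\subset Z$ and a continuous map from $Z_0$ to the unit sphere of $\Rr^k$ which has no continuous sphere-valued extension to $Z$ \cite[Theorem VI 4]{HW}. Extend it to a map $Z\to\Rr^k$, and approximate the extension within $1/4$ by a Lipschitz map $g$. By Borsuk's homotopy extension theorem,
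\begin{equation}\label{essential}
\text{for }|y|<1/4,\ \ g|_{Z_0}\text{ has no continuous extension }Z\to\Rr^k\setminus\{y\}.
\end{equation}

Fix $\e>0$; the constants below do not depend on it. Write $\Theta(z,r)=r^{-k}\cH^k(B(z,r))$. For almost every $z$ there are arbitrarily small $r$ with
\[\Theta(z,r)\le\e,\qquad\Theta(z,r/10)\ge\tfrac12\Theta(z,r).\]
To find one, start from a radius satisfying the first inequality, and divide it by $10$ until the second holds. The process stops, since $\limsup_{r\to0}\Theta(z,r)>0$ almost everywhere \cite[2.10.19]{Fe}.

For such $z$ and $r$, Eilenberg's inequality \cite[2.10.25]{Fe} gives $\tau\in(r/10,r/5)$ for which the metric sphere $\Sigma_B$ of center $z$ and radius $\tau$ satisfies
\[\cH^{k-1}(\Sigma_B)\le Cr^{-1}\cH^k(B(z,r)).\]
Here $B=B(z,\tau)$, and we have $\cH^k(B(z,5\tau))\le\cH^k(B(z,r))\le C\cH^k(B)$. Let $L_B$ be the complement of the unbounded component of $\Rr^k\setminus g(\Sigma_B)$. The sets $L_B$ and $g(\Sigma_B)$ have the same projections to the coordinate hyperplanes. So the Loomis--Whitney inequality gives
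\[\vol(L_B)\le C\,\cH^{k-1}(\Sigma_B)^{k/(k-1)}\le C\e^{1/(k-1)}\cH^k(B).\]

The balls $B$ satisfy a uniform doubling bound, so Vitali's covering theorem \cite[2.8.7]{Fe} applies to them. It yields finitely many disjoint balls $B_j$ of this kind, with $\diam g(B_j)<1/2$, which cover $Z$ up to measure $\e$. The set
\[g\Big(Z\setminus\bigcup_jB_j\Big)\cup\bigcup_jL_{B_j}\]
has volume at most $C(\e+\e^{1/(k-1)})$. For small $\e$ it misses a point $y$ with $|y|<1/4$.

Suppose $y\in g(B_j)$. Then $B_j$ is disjoint from $Z_0$, because $|g|\ge3/4$ on $Z_0$. Since $y$ can be moved to infinity in the complement of $g(\Sigma_{B_j})$, the restriction of $g$ to $\Sigma_{B_j}$ is null-homotopic in $\Rr^k\setminus\{y\}$. It therefore extends to a map $B_j\to\Rr^k\setminus\{y\}$. Replace $g$ by this extension on each such ball. The resulting map contradicts \eqref{essential}.
\end{proof}

Next we magnify the limit set at a conical point of a rectifiable piece. This strategy comes from \cite{BK1,BK2} and \cite{DSU1}.

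\begin{proof}[Proof of Theorem \ref{top}, part II]
If $\G$ preserves a copy of $\Hh^{k+1}$, then it acts properly on that copy. So $D_\G\le k$, and equality holds.

Conversely let $D_\G=k$, and let $\fh$ be the restriction of $\cH^k$ to $\Lambda=\Lambda_\G$. By Szpilrajn's theorem and Theorem \ref{measure}, $\fh$ is nonzero, finite, ergodic and carried by $\Lambda^c_\G$. By minimality its support is $\Lambda$. Elements of $\G$ are bi-Lipschitz on $\Lambda$, so the set of points of positive lower density is invariant. It has full measure by Lemma \ref{lower}. Theorem \ref{rect} now gives a compact set $Z\subset\Rr^k$ of positive measure and a bi-Lipschitz embedding $\varphi:Z\to\Lambda$.

Almost every $a\in Z$ is a Lebesgue density point with the following further properties. The point $\xi=\varphi(a)$ is conical. By \cite[2.10.19]{Fe},
\begin{equation}\label{dense}
\fh\big(B(\xi,r)\setminus\varphi(Z)\big)=o(r^k).
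\end{equation}
By Kirchheim's metric differentiation theorem \cite[Theorem 2]{Ki}, there is a norm $\|\cdot\|$ on $\Rr^k$ with
\begin{equation}\label{diff}
\rho(\varphi(u),\varphi(v))=\|u-v\|+o(|u-a|+|v-a|)\qquad(u,v\in Z).
\end{equation}
Fix such a point $a$.

Choose $\g_n\in\G$ with $\g_no$ at bounded distance from $[o,\xi)$ and $r_n=e^{-|\g_no|}\to0$. After passing to a subsequence, $\g_n^{-1}o\to\omega\in\Lambda$. By \eqref{conf},
\begin{equation}\label{blow}
r_n^{-1}\rho(\g_n\alpha,\g_n\beta)\longrightarrow\rho_\omega(\alpha,\beta):=\frac{\rho(\alpha,\beta)}{\rho(\alpha,\omega)\rho(\beta,\omega)}
\end{equation}
uniformly on compact subsets of $\Lambda\setminus\{\omega\}$. Thus $\rho_\omega$ is a proper metric on $\Lambda\setminus\{\omega\}$. We also have
\[(\alpha|\g_n^{-1}o)+(\g_n\alpha|\g_no)=|\g_no|,\qquad(\xi|\g_no)\ge|\g_no|-C.\]
It follows that a sequence $\alpha_n\in\Lambda$ eventually stays in a compact subset of $\Lambda\setminus\{\omega\}$ if and only if $\rho(\g_n\alpha_n,\xi)=O(r_n)$.

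For each $u\in\mathbb Q^k$ choose $u_n\in Z$ with $(u_n-a)/r_n\to u$. This is possible because $a$ is a density point. Along a diagonal subsequence, all the limits $\iota(u)=\lim\g_n^{-1}\varphi(u_n)$ exist in $\Lambda\setminus\{\omega\}$. By \eqref{diff} and \eqref{blow}, $\iota$ extends to an isometric embedding
\[\iota:(\Rr^k,\|\cdot\|)\longrightarrow(\Lambda\setminus\{\omega\},\rho_\omega),\]
whose image is closed.

We show that $\iota$ is onto. Let $V$ be a compact neighborhood of a point in $\Lambda\setminus\{\omega\}$. Then $\g_nV\subset B(\xi,Cr_n)$, and \eqref{conf} gives $\fh(\g_nV)\ge r_n^k\fh(V)$, where $\fh(V)>0$. By \eqref{dense}, for large $n$ there is $v_n\in Z$ with $\varphi(v_n)\in\g_nV$. Along a further subsequence, $(v_n-a)/r_n\to v\in\Rr^k$ and $\g_n^{-1}\varphi(v_n)\to\beta\in V$. Then $\rho_\omega(\beta,\iota(u))=\|v-u\|$ for all $u\in\mathbb Q^k$, so $\beta=\iota(v)$. The image of $\iota$ is therefore dense, and $\iota$ is onto.

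The metric $\rho$ satisfies Ptolemy's inequality \cite{FS}, and hence so does $\rho_\omega$. A norm which satisfies this inequality is Euclidean \cite{Sch}. Setting $\iota(\infty)=\omega$, we obtain a homeomorphism $\p\Hh^{k+1}\to\Lambda$ which preserves cross-ratios. Theorem \ref{bourdon} extends it to an isometric embedding of $\Hh^{k+1}$. The image is the union of the lines with ends in $\Lambda$, so it is $\G$-invariant.
\end{proof}

For the main theorem we use Sullivan's argument with the action on pairs \cite{Su2}; compare \cite{HP} and \cite[\S5]{Hou}.

\begin{proof}[Proof of Theorem \ref{main}, part II]
If $f$ extends to an isometric embedding, then $\Lambda_\G$ bounds a copy of $S$. If $\Lambda_\G$ bounds a copy of $S$, then $D_\G=\dim_H\Lambda_\G=Q$ by part I.

Now suppose that $D_\G=Q$. For $S=\Hh^2$ the conclusion follows from Proposition \ref{transfer} and Theorem \ref{top}. So let $Q>1$, and put $\fh(Z)=\cH^Q(fZ)$. This measure is finite by Theorem \ref{measure}. By Lemma \ref{length} it is nonzero and not singular to $\sigma$. Both measures are quasi-invariant and ergodic under $\G'$, by Theorem \ref{measure} and Proposition \ref{known}(b). Hence they are equivalent, say $\mathrm d\fh=h\dif\sigma$.

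By \eqref{conf} and \eqref{density}, the measures
\[\frac{\mathrm d\sigma(\xi)\dif\sigma(\eta)}{\rho(\xi,\eta)^{2Q}}\qquad\text{and}\qquad\frac{\mathrm d\fh(\xi)\dif\fh(\eta)}{\rho(f\xi,f\eta)^{2Q}}\]
are $\G'$-invariant. Ergodicity of $\sigma\times\sigma$ shows that their ratio is constant. Thus
\[\rho(f\xi,f\eta)^{2Q}=c\,h(\xi)h(\eta)\,\rho(\xi,\eta)^{2Q}\]
for almost every pair. The factors involving $h$ cancel in the cross-ratio. So $f$ preserves the cross-ratio of almost every quadruple, and by continuity of every quadruple. By Theorem \ref{bourdon}, $f$ extends to an isometric embedding, which is equivariant by uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kleinian}]
By Selberg's lemma, $\G'$ has a torsion-free subgroup of finite index. Its quotient manifold is topologically tame \cite{Ag,CG}. Since the limit set is the whole sphere, this manifold is recurrent \cite{Ca}. So the Poincar\'e series of $\G'$ diverges at $2$, and Theorem \ref{main} applies.
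\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Under these hypotheses $M$ has no nonconstant positive superharmonic function \cite[Theorem 2.4]{Hou}. Proposition \ref{transfer}, with $f$ the identity, shows that $\G$ has recurrent core. Apply Theorem \ref{top} with $k=2$. An isometric copy of $\Hh^3$ in $\widetilde M$ is open and closed, so it is all of $\widetilde M$.
\end{proof}

\section{Transient Covers}
We shrink the metric by a small, slowly varying, integrable amount. The Poincar\'e series is then estimated by a perturbation expansion, as in Khas'minskii's lemma for Schr\"odinger operators.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $g$ be the locally symmetric metric, and let $J:N\to\Rr^l$ be a smooth $\Zz^l$-equivariant map. Its first and second derivatives are bounded. For large $a$, the function $w=(a+|J|^2)^{-l}$ satisfies
\[0<w\le1,\qquad|\nabla w|\le w/10,\qquad|\nabla^2w|\le w/10,\qquad\int_Nw<\infty.\]
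For $0<\e\le1$ put $g'=e^{-2\e w}g$. By the formula for a conformal change of metric, the sectional curvatures of $g'$ are bounded and are at most
\[e^{2\e w}(-1+\e w/5)<-1.\]
Lift $w$ and $g'$ to $S$, and let $d'$ be the distance of $g'$. Amenable covers preserve the critical exponent \cite{Ro2}, so $D_{\G'}=Q$. Since $d'\le d$, the critical exponent of $g'$ is at least $Q$. We show that, for small $\e$, its Poincar\'e series converges at $Q$. The constants below do not depend on $\e$.

First note that
\[G:=\sup_{x,y\in S}\ \sum_{\g\in\G'}e^{-Qd(x,\g y)}<\infty.\]
Indeed $N$ is not recurrent, and the sum is comparable to the Green potential in $N$, evaluated at $x$, of a ball of fixed small radius about $y$. This potential attains its supremum on the ball. The supremum is bounded in $y$ because $\Zz^l$ acts cocompactly on $N$.

Let $x_0,x_1,\dots$ be the points of the $g$-geodesic $[o,\g o]$ at distances $0,3,6,\dots$ from $o$. The $g'$-geodesic with the same ends is a uniform quasi-geodesic for $g$. It is thus covered by balls of fixed radius about the points $x_i$, and has bounded length in each ball. Since $\log w$ is Lipschitz and $e^{-\e w}\ge1-\e w$, we get $d'(o,\g o)\ge d(o,\g o)-C\e\sum_iw(x_i)$. Hence
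\[e^{-Qd'(o,\g o)}\le e^{-Qd(o,\g o)}\prod_i\big(1+C\e w(x_i)\big).\]

Expand the product. If $i_1<\dots<i_j$ and $y_p\in B(x_{i_p},1)$ for each $p$, then the broken path $o,y_1,\dots,y_j,\g o$ has length at most $d(o,\g o)+2j$. The balls $B(x_i,1)$ are disjoint. So the right side is at most
\[\sum_{j\ge0}(C\e)^j\int_{S^j}e^{-Q[d(o,y_1)+d(y_1,y_2)+\dots+d(y_j,\g o)]}\,w(y_1)\cdots w(y_j)\dif y_1\cdots\mathrm dy_j,\]
where the term $j=0$ is $e^{-Qd(o,\g o)}$. Sum over $\g$, and integrate in the order $y_j,\dots,y_1$, using $\int_Se^{-Qd(x,y)}w(y)\dif y\le G\int_Nw$. This gives
\[\sum_{\g\in\G'}e^{-Qd'(o,\g o)}\le G\sum_{j\ge0}\Big(C\e G\int_Nw\Big)^j,\]
which is finite for small $\e$.
\end{proof}

The identity from $(S,g)$ to $X=(S,g')$ is bi-Lipschitz, so it induces an equivariant quasi-symmetric map of the boundaries. The two critical exponents agree. Yet $X$ contains no isometric copy of $S$, because all its sectional curvatures are less than $-1$.

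\begin{thebibliography}{99}
\small
\bibitem{Ag} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.
\bibitem{AZ} K. Astala, M. Zinsmeister, \emph{Mostow rigidity and Fuchsian groups}, C. R. Acad. Sci. Paris S\'er. I 311 (1990).
\bibitem{Bate} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. 224 (2020).
\bibitem{BCG} G. Besson, G. Courtois, S. Gallot, \emph{Lemme de Schwarz r\'eel et applications g\'eom\'etriques}, Acta Math. 183 (1999).
\bibitem{Bi1} C. J. Bishop, \emph{Divergence groups have the Bowen property}, Ann. of Math. 154 (2001), 205--217.
\bibitem{Bi2} C. J. Bishop, \emph{$\delta$-stable Fuchsian groups}, Ann. Acad. Sci. Fenn. Math. 28 (2003), 153--167.
\bibitem{BJ} C. J. Bishop, P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997).
\bibitem{BK1} M. Bonk, B. Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. 61 (2002).
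\bibitem{BK2} M. Bonk, B. Kleiner, \emph{Rigidity for quasi-Fuchsian actions on negatively curved spaces}, Int. Math. Res. Not. (2004).
\bibitem{Bo1} M. Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un $\CAT(-1)$-espace}, Enseign. Math. 41 (1995).
\bibitem{Bo2} M. Bourdon, \emph{Sur le birapport au bord des $\CAT(-1)$-espaces}, Publ. Math. IH\'ES 83 (1996).
\bibitem{Bow} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).
\bibitem{BS} S. Buyalo, V. Schroeder, \emph{Elements of Asymptotic Geometry}, EMS, 2007.
\bibitem{CG} D. Calegari, D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).
\bibitem{Ca} R. D. Canary, \emph{Ends of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 6 (1993).
\bibitem{DSU1} T. Das, D. Simmons, M. Urba\'nski, \emph{Dimension rigidity in conformal structures}, Adv. Math. 308 (2017); arXiv:1504.01774.
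\bibitem{DSU2} T. Das, D. Simmons, M. Urba\'nski, \emph{Geometry and Dynamics in Gromov Hyperbolic Metric Spaces}, AMS, 2017.
\bibitem{DL} G. C. David, E. Le Donne, \emph{A note on topological dimension, Hausdorff measure, and rectifiability}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1807.02664.
\bibitem{FM} K. Falk, K. Matsuzaki, \emph{The critical exponent, the Hausdorff dimension of the limit set and the convex core entropy of a Kleinian group}, arXiv:1106.4409.
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{FS} T. Foertsch, V. Schroeder, \emph{Hyperbolicity, $\CAT(-1)$-spaces and the Ptolemy inequality}, Math. Ann. 350 (2011).
\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999).
\bibitem{Ha} U. Hamenst\"adt, \emph{Entropy-rigidity of locally symmetric spaces of negative curvature}, Ann. of Math. 131 (1990).
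\bibitem{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.
\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, \emph{Sobolev classes of Banach space-valued functions and quasiconformal mappings}, J. Anal. Math. 85 (2001).
\bibitem{HP} S. Hersonsky, F. Paulin, \emph{On the rigidity of discrete isometry groups of negatively curved spaces}, Comment. Math. Helv. 72 (1997), 349--388.
\bibitem{Hou} Y. Hou, \emph{Quasi-conformal rigidity of negatively curved three manifolds}, arXiv:math/0211440.
\bibitem{How} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. 70 (1995).
\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.
\bibitem{Ka} M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. 18 (2009).
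\bibitem{Ki} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).
\bibitem{LW} B. Liu, S. Wang, \emph{Actions on $\CAT(-1)$ spaces with critical exponent less than $1$}, arXiv:2608.18906.
\bibitem{LS} T. Lyons, D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984).
\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.
\bibitem{NW} C. St. J. A. Nash-Williams, \emph{Random walk and electric currents in networks}, Proc. Cambridge Philos. Soc. 55 (1959).
\bibitem{Pa} P. Pansu, \emph{Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative}, Ann. Acad. Sci. Fenn. Ser. A I Math. 14 (1989).
\bibitem{PS} M. Peign\'e, A. Sambusetti, \emph{Entropy rigidity of negatively curved manifolds of finite volume}, arXiv:1702.06567.
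\bibitem{Ro1} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).
\bibitem{Ro2} T. Roblin, \emph{Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative}, Israel J. Math. 147 (2005).
\bibitem{Sch} I. J. Schoenberg, \emph{A remark on M. M. Day's characterization of inner-product spaces and a conjecture of L. M. Blumenthal}, Proc. Amer. Math. Soc. 3 (1952).
\bibitem{Su1} D. Sullivan, \emph{On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions}, in Riemann Surfaces and Related Topics, Ann. of Math. Stud. 97, 1981.
\bibitem{Su2} D. Sullivan, \emph{Discrete conformal groups and measurable dynamics}, Bull. Amer. Math. Soc. 6 (1982).
\bibitem{Xie} X. Xie, \emph{A Bowen type rigidity theorem for non-cocompact hyperbolic groups}, Math. Z. 259 (2008).
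\end{thebibliography}

\end{document}
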